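# A short proof of Francis's theorem on the tangent complex and Hochschild cohomology of $E_n$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an $E_n$-algebra $A$, Francis constructed a fibre sequence of Lie algebras $A[n-1]\to T_A\to \mathrm{HH}^*_{E_n}(A)[n]$. He showed that it comes from a fibre sequence of automorphism groups, and that its $n$-fold desuspension is a sequence of nonunital $E_{n+1}$-algebras. We give a short proof of the whole statement. There is a formal cofibre sequence of algebras over and under $A$,
$$A\sqcup k[\Omega^nS^n]\longrightarrow A\otimes k[\Omega^nS^n]\longrightarrow S^n\wedge(A\sqcup A).$$
The Freudenthal suspension theorem shows that its indecomposables are $\int_{S^{n-1}}A\to A\to L_A[n]$. This one computation gives both the cotangent complex and the Lie algebras of the three groups.

## 1. Introduction

### The theorem

Let $\mathcal C$ be a stable presentably symmetric monoidal $\infty$-category with unit $k$. Let $A$ be an $E_n$-algebra in $\mathcal C$, with $1\le n<\infty$. Write $\mathrm{Mod}_A$ for the $\infty$-category of $E_n$-$A$-modules (bimodules when $n=1$) and $\mathrm{Hom}_A$ for its $\mathcal C$-valued mapping object. Let $L_A$ be the cotangent complex, and put
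$$T_A=\mathrm{Hom}_A(L_A,A),\qquad \mathrm{HH}^*_{E_n}(A)=\mathrm{Hom}_A(A,A).$$

Let $\mathfrak B^nA$ be the $n$-fold delooping of $A$, a $\mathcal C$-enriched $(\infty,n)$-category. The derived algebraic groups $A^\times$, $\mathrm{Aut}_A$ and $\mathrm{Aut}_{\mathfrak B^nA}$ send a commutative algebra $R$ to, respectively, $GL_1(R\otimes A)$, the $R$-linear automorphisms of the algebra $R\otimes A$, and the $R$-linear automorphisms of $\mathfrak B^n(R\otimes A)$. Moduli problems and their tangent objects are recalled in §5.

**Theorem** (Francis [F, Theorem 1.1]).

**(a)** *There is a cofibre sequence of $E_n$-$A$-modules*
$$A[-n]\longrightarrow L_A\longrightarrow \Big(\int_{S^{n-1}}A\Big)[1-n].$$

*Assume further, as in* [F, §4], *that $\mathcal C$ is compactly generated and that its compact objects are exactly the dualizable ones.*

**(b)** *There is a fibre sequence of derived algebraic groups $B^{n-1}A^\times\to\mathrm{Aut}_A\to\mathrm{Aut}_{\mathfrak B^nA}$. Their Lie algebras form a fibre sequence of Lie algebras*
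$$A[n-1]\longrightarrow T_A\longrightarrow \mathrm{HH}^*_{E_n}(A)[n],$$
*whose underlying sequence is $\mathrm{Hom}_A(-,A)$ applied to* (a).

**(c)** *The $n$-fold desuspension $A[-1]\to T_A[-n]\to \mathrm{HH}^*_{E_n}(A)$ is a fibre sequence of nonunital $E_{n+1}$-algebras. It arises from the tangent objects of a fibre sequence of $E_{n+1}$-moduli problems.*

### Earlier proofs

The sequence goes back to Quillen for $n=1$ and was conjectured in general by Kontsevich.

* **Francis** [F] proves (a) from an equivariant stable splitting of configuration spaces, due to McDuff, followed by a colimit argument. For (b) he proves excision for factorization homology and shows that factorization homology commutes with forming module categories. He then inducts through iterated module categories and compares these with $\mathfrak B^nA$. Part (c) uses a further excision argument.
* **Lurie** [HA, Theorem 7.3.5.1] proves (a) from two theorems on centralizers. One identifies centralizers with Hochschild cohomology [HA, Theorem 5.3.1.30]. The other computes their units by an induction through module categories [HA, Theorem 5.3.2.5].
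* **Hoang** [H1, H2] and **Harpaz–Hoang** [HH] obtain versions of (a), including unstable ones, from the cotangent complex of the operad $E_n$ itself.
* Over a field, the deformation theory has been revisited using centres and Lurie's formal moduli problems [C1, C2, Fa].

To my knowledge, Lurie's is the most economical earlier proof of (a), and Francis's is the only proof of the whole theorem in this generality.

### What is new

Only the proof is new. For both Francis and Lurie, the hard step in the conceptual argument is to identify a space of higher automorphisms with a space of module maps $A\to M$. We observe that the former is corepresented by the explicit algebra $A\otimes k[\Omega^nS^n]$ (Lemma 3). We compute its indecomposables by letting the dimension of the sphere grow (Proposition 4).

This replaces the stable splitting, excision, the iterated module categories and the theory of centralizers. It involves no induction on $n$. It also gives (a) and the Lie algebras in (b) at once, so there are no two sequences to compare.

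The supporting ideas are known, and we reprove them in the form we need.

* Lemma 2 is a form of the stabilization theorem of Basterra–Mandell [BM1].
* Sequence (3) and the sifted-colimit argument of Proposition 7 are Francis's. Lemma 3 can be read as a corepresented form of Lurie's theorem on units.
* The formula in Lemma 6 appears in [BM2, F, GKR]. Heuts–Land [HL] give a related formal proof.

No result of [F] is assumed. The general results we do assume are stated in §2. The main one is the delooping theorem of Gepner–Haugseng, which underlies the definition of $\mathfrak B^nA$ and is also an external input to [F].

## 2. Standard inputs

### Algebras and modules

Let $\mathrm{Alg}$ be the $\infty$-category of $E_n$-algebras in $\mathcal C$. Let $\mathcal P_A$ be that of algebras over and under $A$, so that $\mathcal P_k$ consists of augmented algebras. The category $\mathcal P_A$ is pointed and presentable, and we write $X\wedge E$ for its tensoring with pointed spaces.

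There are two functors $I,Q\colon\mathcal P_A\to\mathrm{Mod}_A$. The *augmentation ideal* is $IE=\mathrm{fib}(E\to A)$. The *indecomposables* functor $Q$ is left adjoint to the split square-zero extension $M\mapsto A\oplus M$. The unit $E\to A\oplus QE$ gives a natural map $IE\to QE$. The cotangent complex corepresents derivations, so $L_A=Q(A\sqcup A)$.

Directly from the definitions, for $K\in\mathcal P_k$ and $V\in\mathcal C$,
$$I(A\otimes K)\simeq A\otimes IK,\qquad (k\oplus V)\otimes A\simeq A\oplus(A\otimes V).$$
Here $A\otimes V$ is the module $A$ tensored with the object $V$.

Let $\mathrm{Disk}$ be the symmetric monoidal envelope of $E_n$. Let $U_A(r)=E_n(-\sqcup\{1,\dots,r\})\otimes_{\mathrm{Disk}}A$ be the coend with the functor $J\mapsto A^{\otimes J}$. The colimit formula for free algebras, valid for any operad [HA, §3.1.3], gives
$$A\sqcup\mathrm{Free}(V)\simeq A\oplus\bigoplus_{r\ge1}\big(U_A(r)\otimes V^{\otimes r}\big)_{h\Sigma_r}.\tag{1}$$
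It also identifies the summand $r=1$ with the free module $U_A\otimes V$, where $U_A=U_A(1)$. Limits and sifted colimits of algebras are computed in $\mathcal C$ [HA, §§3.2.2–3.2.3].

For an $E_{n+1}$-algebra $R$, the category $\mathcal V_R$ of left $R$-modules is $\mathcal C$-linear and presentably $E_n$-monoidal, functorially in $R$ [HA, §4.8.5 and Corollary 5.1.2.6].

### Delooping

For a presentably $E_n$-monoidal $\mathcal V$, let $\mathrm{Cat}_n(\mathcal V)$ be the $\infty$-category of $\mathcal V$-enriched $(\infty,n)$-categories. Let $\mathbf 1$ be the $n$-fold delooping of the unit. We use the following facts from [GH, §5.7 and §6], chiefly Theorem 6.3.2 and its iterates.

* **(D1)** The functor $\mathfrak B^n\colon\mathrm{Alg}_{E_n}(\mathcal V)\to\mathrm{Cat}_n(\mathcal V)_{\mathbf 1/}$ is fully faithful. The space of objects $\mathrm{Map}(\mathbf 1,\mathfrak B^nA')$ is $B^nGL_1(A')$.
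* **(D2)** If $\mathcal V$ is presentably symmetric monoidal, then so is $\mathrm{Cat}_n(\mathcal V)$, with unit $\mathbf 1$, and $\mathfrak B^n$ is monoidal.
* **(D3)** An $E_n$-monoidal left adjoint $\mathcal V\to\mathcal W$ induces, by change of enrichment, an adjunction between $\mathrm{Cat}_n(\mathcal V)$ and $\mathrm{Cat}_n(\mathcal W)$. Both adjoints commute with $\mathfrak B^n$.

Write $X\cdot D$ for the colimit of the constant diagram at $D$ indexed by a space $X$. Suppose that $X$ is pointed and $(n-1)$-connected. When $\mathcal V$ is the category $\mathcal S$ of spaces, $\mathfrak B^n\Omega^nX$ is the $\infty$-groupoid $X=X\cdot\mathbf 1$. Applying (D3) to the unit functor $k[-]\colon\mathcal S\to\mathcal C$ gives an equivalence of pointed objects, natural in $X$:
$$\mathfrak B^nk[\Omega^nX]\simeq X\cdot\mathbf 1.\tag{2}$$

### Bar constructions are coalgebras

* **(B1)** Let $m<\infty$. The $m$-fold iterate of $\mathrm{Bar}(R)=k\otimes_Rk$ lifts to a functor from augmented $E_m$-algebras to augmented $E_m$-coalgebras. This functor is left adjoint to the iterated cobar construction [HA, §5.2.3].
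* **(B2)** Let $\mathcal O$ be an operad with $\mathcal O(0)=0$ and $\mathcal O(1)$ the unit. The indecomposables $1\circ_{\mathcal O}J$ of an $\mathcal O$-algebra $J$ are naturally a coalgebra over the cooperad $1\circ_{\mathcal O}1$. Their dual is therefore an algebra over the dual operad $\mathcal O^!$ [Ch], [FG, §3].

As in [F], a *Lie algebra* structure on $\mathfrak g\in\mathcal C$ means an $\mathcal O^!$-algebra structure on $\mathfrak g[1]$, where $\mathcal O$ is the nonunital commutative operad. In characteristic zero this is the usual notion.

## 3. Linearization

A functor is *reduced* if it preserves the final object. Let $F$ be a reduced functor from finite pointed spaces to a stable presentable $\infty$-category. The assembly maps $\Sigma F(Y)\to F(\Sigma Y)$ define
$$\partial F=\operatorname*{colim}_j F(S^j)[-j].$$
The operation $\partial$ preserves colimits in $F$ and commutes with postcomposition by colimit-preserving functors. If $F$ preserves finite colimits, then $\partial F\simeq F(S^0)$. A map that $\partial$ sends to an equivalence is called a *$\partial$-equivalence*.

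**Lemma 1.** *If $F$ and $G$ are reduced functors to $\mathcal C$, then $\partial(F\otimes G)=0$.*

*Proof.* The assembly map of $F\otimes G$ factors as
$$\Sigma(FY\otimes GY)\to\Sigma FY\otimes\Sigma GY\to F\Sigma Y\otimes G\Sigma Y.$$
The first arrow is induced by the diagonal $S^1\to S^1\wedge S^1$, which is null. A sequential colimit of null maps is zero. ∎

**Lemma 2.** *If $E$ is a reduced functor from finite pointed spaces to $\mathcal P_A$, then $IE\to QE$ is a $\partial$-equivalence.*

*Proof.* As a functor to $\mathcal C$, the augmentation ideal $I$ is conservative, preserves sifted colimits, and has the left adjoint $P(V)=A\sqcup\mathrm{Free}(V)$. Hence $E$ is the geometric realization of its bar resolution $(PI)^{\bullet+1}E$. Since $I$, $Q$ and $\partial$ preserve realizations, we may assume that $E=P\circ V$ for a reduced functor $V$ to $\mathcal C$.

By adjunction, $QE\simeq U_A\otimes V$, and $IE\to QE$ is the identity on the summand $r=1$ of (1). By Lemma 1, $\partial$ kills the summands with $r\ge2$. ∎

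## 4. The main computation

Let $A'\in\mathcal P_A$. By (D1) there is a natural fibre sequence of spaces, pointed by the structure map $A\to A'$:
$$\mathrm{Map}_{\mathrm{Alg}}(A,A')\to\mathrm{Map}(\mathfrak B^nA,\mathfrak B^nA')\to\mathrm{Map}(\mathbf 1,\mathfrak B^nA').\tag{3}$$
The augmentation $A'\to A$ maps it to the corresponding sequence for $A$. Taking fibres gives a fibre sequence
$$\Phi_a(A')\to\Phi_c(A')\to\Phi_u(A').\tag{4}$$
The subscripts stand for algebra, category and units.

For a finite pointed space $Y$, put $K(Y)=k[\Omega^n\Sigma^nY]\in\mathcal P_k$.

**Lemma 3.** *There is a cofibre sequence in $\mathcal P_A$,*
$$A\sqcup K(Y)\longrightarrow A\otimes K(Y)\longrightarrow\Sigma^nY\wedge(A\sqcup A),\tag{5}$$
*whose first map is the canonical one. Applying $\mathrm{Map}_{\mathcal P_A}(-,A')$ to* (5) *gives $\mathrm{Map}_*(\Sigma^nY,-)$ of* (4), *naturally in $Y$ and $A'$.*

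*Proof.* Write $X=\Sigma^nY$ and $K=K(Y)$. By (D2) and (2),
$$\mathfrak B^n(A\otimes K)\simeq\mathfrak B^nA\otimes(X\cdot\mathbf 1)\simeq X\cdot\mathfrak B^nA.$$
The map $A\to A\otimes K$ corresponds to the base point of $X$. So (D1) gives
$$\mathrm{Map}_{A/}(A\otimes K,A')\simeq\mathrm{Map}_*\big(X,\mathrm{Map}(\mathfrak B^nA,\mathfrak B^nA')\big).$$
The same argument with $k$ in place of $A$ gives
$$\mathrm{Map}_{A/}(A\sqcup K,A')\simeq\mathrm{Map}_{\mathrm{Alg}}(K,A')\simeq\mathrm{Map}_*\big(X,\mathrm{Map}(\mathbf 1,\mathfrak B^nA')\big).$$
The two equivalences are compatible, by naturality for $k\to A$.

Now take fibres along $A'\to A$. The first map of (5) then corepresents $\mathrm{Map}_*(X,\Phi_c)\to\mathrm{Map}_*(X,\Phi_u)$. Its cofibre therefore corepresents $\mathrm{Map}_*(X,\Phi_a)$. Since $\Phi_a=\mathrm{Map}_{\mathcal P_A}(A\sqcup A,-)$, the cofibre is $X\wedge(A\sqcup A)$. ∎

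Let $\eta\colon U_A\to A$ be the module map adjoint to the unit $k\to A$.

**Proposition 4.** *For $Y=S^0$, the functor $Q$ carries* (5) *to a cofibre sequence*
$$U_A\xrightarrow{\ \eta\ }A\longrightarrow L_A[n].\tag{6}$$
*Consequently, for $A'=A\oplus M$, the $n$-fold looping of* (4) *is $\mathrm{Map}_{\mathrm{Mod}_A}(-,M)$ applied to* (6), *naturally in $M$.*

*Proof.* Since $Q$ is a left adjoint, it carries (5) to a cofibre sequence. At $Y=S^0$ the third term is $L_A[n]$.

Let $E(Y)$ be any term of (5). By Lemma 3, the functor $Y\mapsto\mathrm{Map}(QE(Y),M)$ takes finite colimits to limits for every $M$. Thus $QE$ preserves finite colimits, and $QE(S^0)\simeq\partial QE$. So it suffices to identify $\partial$ of the bottom arrow in the commutative square of modules
$$\begin{array}{ccc}
U_A\otimes IK&\xrightarrow{\ \eta\otimes1\ }&A\otimes IK\\
\downarrow&&\downarrow\\
Q(A\sqcup K)&\longrightarrow&Q(A\otimes K).
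\end{array}$$
The left arrow is induced by $K\to A\sqcup K$. The right arrow is the natural map $I(A\otimes K)\to Q(A\otimes K)$, which is a $\partial$-equivalence by Lemma 2.

We have $Q(A\sqcup K)\simeq U_A\otimes QK$, because both sides corepresent $M\mapsto\mathrm{Map}_{\mathcal P_k}(K,k\oplus M)$. Under this equivalence the left arrow is $U_A\otimes(IK\to QK)$. It too is a $\partial$-equivalence, by Lemma 2 for the algebra $k$.

It remains to show that $\partial IK\simeq k$. We have $IK(Y)\simeq k\otimes\Sigma^\infty\Omega^n\Sigma^nY$. By the Freudenthal suspension theorem, $S^j\to\Omega^nS^{n+j}$ is $(2j-1)$-connected for $j\ge1$. After applying $\Sigma^{-j}\Sigma^\infty$, the connectivity still tends to infinity with $j$. Hence $\Sigma^\infty Y\to\Sigma^\infty\Omega^n\Sigma^nY$ is a $\partial$-equivalence of functors to spectra. Tensoring with $k$ gives $\partial IK\simeq k$.

The last assertion is Lemma 3 for $Y=S^0$. ∎

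To obtain (a) we only have to translate notation. Model $E_n$ by framed embeddings of discs, so that by definition $\int_NA=\mathrm{Emb}^{\mathrm{fr}}(-,N)\otimes_{\mathrm{Disk}}A$. The symbol $\int_{S^{n-1}}A$ refers to $N=S^{n-1}\times\mathbb R$, framed as the complement of the closed unit ball in $\mathbb R^n$.

**Lemma 5.** $\int_{S^{n-1}}A\simeq U_A$.

*Proof.* Adjoining the open unit ball as an extra disc gives a map $\mathrm{Emb}^{\mathrm{fr}}(-,N)\to E_n(-\sqcup\{1\})$ of presheaves on $\mathrm{Disk}$. Passing to centres of discs identifies its value at $J$ with the map
$$\mathrm{Conf}_J(N)\to\mathrm{Conf}_{J\sqcup\{1\}}(\mathbb R^n)$$
that adjoins the origin. Translation identifies the target with $\mathbb R^n\times\mathrm{Conf}_J(\mathbb R^n\smallsetminus0)$, and $N\subset\mathbb R^n\smallsetminus0$ is an isotopy equivalence. So the map of presheaves is an equivalence. Now take the coend with $A$. ∎

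As in [F], this equivalence is how $\int_{S^{n-1}}A$ is regarded as an $E_n$-$A$-module. Rotating and shifting (6) proves **part (a)**.

## 5. Algebra structures on tangent objects

In this section $1\le m\le\infty$, and $I$ and $Q$ refer to augmented $E_m$-algebras. We write $V^\vee$ for the dual of $V\in\mathcal C$.

**Lemma 6.** *Let $R$ be an augmented $E_m$-algebra. If $m<\infty$, then $(QR)^\vee[-m]$ is a nonunital $E_m$-algebra. If $m=\infty$, then $(QR)^\vee[-1]$ is a Lie algebra. Both structures are natural in $R$.*

*Proof.* For $m=\infty$ this is (B2) together with the definition of a Lie algebra.

Let $m<\infty$. By (B1), $(\mathrm{Bar}^mR)^\vee$ is an augmented $E_m$-algebra, so its augmentation ideal is a nonunital one. It therefore suffices to give a natural equivalence $I\,\mathrm{Bar}^mR\simeq QR[m]$.

For any augmented algebra $R'$, the skeletal filtration of $I\,\mathrm{Bar}R'$ has graded pieces $(IR')^{\otimes r}[r]$ for $r\ge1$. By Lemma 1, the inclusion $IE[1]\to I\,\mathrm{Bar}E$ of the first stage is a $\partial$-equivalence for every reduced algebra-valued functor $E$. Apply this $m$ times, starting from $E(Y)=Y\wedge R$:
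$$QR[m]\simeq(\partial QE)[m]\simeq(\partial IE)[m]\simeq\partial(I\,\mathrm{Bar}^mE)\simeq I\,\mathrm{Bar}^mR.$$
The second equivalence is Lemma 2. The outer two hold because $Q$ and $I\,\mathrm{Bar}^m$ preserve colimits. For $I\,\mathrm{Bar}^m$ this follows from (B1), since colimits of coalgebras are computed on underlying objects. ∎

From now on we impose the hypothesis of (b) and (c). Let $\mathcal C^\omega$ be the subcategory of compact objects. Let $\mathcal A_m$ be the $\infty$-category of augmented $E_m$-algebras in $\mathcal C^\omega$. It is essentially small, has finite limits, and has zero object $k$.

Duality on $\mathcal C^\omega$ identifies $\mathcal C=\mathrm{Ind}(\mathcal C^\omega)$ with the left exact functors $\mathcal C^\omega\to\mathcal S$, by $W\mapsto\mathrm{Map}(k,W\otimes-)$. The inclusion of left exact functors into reduced functors has a left exact left adjoint, Goodwillie's linearization [HA, Theorem 6.1.1.10 and Example 6.1.1.28]. Linearizing $V\mapsto F(k\oplus V)$ defines the *tangent object* $TF\in\mathcal C$ of a reduced functor $F\colon\mathcal A_m\to\mathcal S$:
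$$\mathrm{Map}(k,TF\otimes V)\simeq\operatorname*{colim}_j\Omega^jF(k\oplus V[j]).$$
By construction, $T$ preserves finite limits and sifted colimits.

An *$E_m$-moduli problem* is a functor $F\colon\mathcal A_m\to\mathcal S$ that preserves finite products and for which some $\Omega^dF$ preserves finite limits. In that case
$$\Omega^dF(k\oplus V)\simeq\mathrm{Map}(k,TF[-d]\otimes V).$$

*Remark.* The definition in [F] asks that $V\mapsto F(k\oplus V)$ be left exact without looping, and in that case its tangent space is our $TF$. Allowing loops is a necessary correction. The functors used in [F], which are the ones used below, take connected values. A left exact functor $G\colon\mathcal C^\omega\to\mathcal S$ with connected values is trivial, since $\pi_iG(V)=\pi_0G(V[-i])$. Lurie's proximate moduli problems [SAG, §16.4] address the same point.

**Proposition 7.** *On functors $\mathcal A_m\to\mathcal S$ preserving finite products, $T[-m]$ lifts to a functor to nonunital $E_m$-algebras if $m<\infty$. If $m=\infty$, then $T[-1]$ lifts to a functor to Lie algebras. These lifts preserve fibre sequences.*

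*Proof.* The product-preserving functors form the free completion of $\mathcal A_m^{\mathrm{op}}$ under sifted colimits, and these colimits are computed pointwise [HTT, 5.5.8.10 and 5.5.8.15].

For $F=\mathrm{Map}(R,-)$ we have $F(k\oplus V)=\mathrm{Map}(QR,V)$, so $TF=(QR)^\vee$. Lemma 6 thus provides the lift on $\mathcal A_m^{\mathrm{op}}$. Extend it by sifted colimits. Both $T$ and the forgetful functor from algebras preserve sifted colimits, so the extension still lifts the stated shift of $T$. It preserves finite limits because $T$ does and the forgetful functor detects them. ∎

For a functor $X$ from $E_m$-algebras to pointed spaces, its *completion* is the functor $\widehat X(R)=\mathrm{fib}(X(R)\to X(k))$ on $\mathcal A_m$. The Lie algebra of a derived algebraic group $G$ is
$$\mathrm{Lie}(G)=T\widehat G\simeq T(\widehat{BG})[-1].$$
It carries the structure of Proposition 7 whenever $\widehat{BG}$ is an $E_\infty$-moduli problem.

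## 6. Proof of (b) and (c)

**Step 1: the groups.** Let $R$ be an $E_{n+1}$-algebra. Base change gives an $E_n$-algebra $A_R$ in $\mathcal V_R$, whose underlying algebra in $\mathcal C$ is $R\otimes A$. The three groups are therefore defined on all $E_{n+1}$-algebras, with $\mathrm{Aut}_A(R)=\mathrm{Aut}(A_R)$ and $\mathrm{Aut}_{\mathfrak B^nA}(R)=\mathrm{Aut}(\mathfrak B^nA_R)$.

Consider the map that forgets the base object,
$$\big(\mathrm{Cat}_n(\mathcal V_R)_{\mathbf 1/}\big)^{\simeq}\to\mathrm{Cat}_n(\mathcal V_R)^{\simeq}.$$
By (D1), its fibre over $\mathfrak B^nA_R$ is the connected space $B^nA^\times(R)$. The preimage of the component $B\mathrm{Aut}_{\mathfrak B^nA}(R)$ is thus a single component. By (D1) again, that component is $B\mathrm{Aut}_A(R)$. We obtain a fibre sequence of pointed functors
$$B^nA^\times\to B\mathrm{Aut}_A\to B\mathrm{Aut}_{\mathfrak B^nA}.\tag{7}$$
Looping it and restricting to commutative algebras gives the sequence of groups in (b). Write $F_u\to F_a\to F_c$ for the completion of (7), a fibre sequence of functors on $\mathcal A_{n+1}$.

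By adjunction and (D3), naturally in $R$,
$$\mathrm{End}(A_R)\simeq\mathrm{Map}_{\mathrm{Alg}}(A,R\otimes A),\qquad\mathrm{End}(\mathfrak B^nA_R)\simeq\mathrm{Map}\big(\mathfrak B^nA,\mathfrak B^n(R\otimes A)\big).\tag{8}$$

**Step 2: $F_u$, $F_a$ and $F_c$ are moduli problems.** The functor $R\mapsto R\otimes A$ preserves pullbacks, and passing to the invertible elements of a monoid preserves limits. Hence $A^\times$ preserves pullbacks, and by (8) so does $\mathrm{Aut}_A$. It follows that $\Omega^nF_u$ and $\Omega F_a$ preserve finite limits. So does
$$\Omega^{n+1}F_c=\mathrm{fib}(\Omega^nF_u\to\Omega^nF_a).$$

Since $R\to k$ has a section, $F_u$ takes $(n-1)$-connected values, while $F_a$ and $F_c$ take connected values. A map of pointed $(d-1)$-connected spaces is an equivalence if its $d$-fold looping is one. Therefore $F_u$ and $F_a$ preserve finite products. Then $\Omega F_c=\mathrm{fib}(F_u\to F_a)$ preserves them, and hence so does $F_c$.

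**Step 3: the tangent objects.** The connecting map $\mathrm{Aut}_{\mathfrak B^nA}\to B^nA^\times$ of (7) is evaluation at the base object. By (8), the sequence
$$\Omega F_a(R)\to\Omega F_c(R)\to F_u(R)$$
therefore maps to the sequence (4) for $A'=R\otimes A$. On each term this map is an inclusion of components, so it becomes an equivalence after looping $n\ge1$ times.

Take $R=k\oplus V$ with $V\in\mathcal C^\omega$, so that $A'=A\oplus(A\otimes V)$. By Proposition 4, the $n$-fold looping of (4) is $\mathrm{Map}_{\mathrm{Mod}_A}(-,A\otimes V)$ applied to (6). Since $V$ is dualizable,
$$\mathrm{Map}_{\mathrm{Mod}_A}(-,A\otimes V)\simeq\mathrm{Map}\big(k,\mathrm{Hom}_A(-,A)\otimes V\big).$$
All of this is natural in $V$. Hence the fibre sequence
$$TF_a[-n-1]\to TF_c[-n-1]\to TF_u[-n]$$
is $\mathrm{Hom}_A(-,A)$ applied to (6), namely $T_A[-n]\to\mathrm{HH}^*_{E_n}(A)\to A$. Rotating and shifting gives
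$$\big(TF_u\to TF_a\to TF_c\big)[-1]\ \simeq\ \big(A[n-1]\to T_A\to\mathrm{HH}^*_{E_n}(A)[n]\big),\tag{9}$$
where the right side is the dual of the sequence in (a).

**Step 4: the structures.** The forgetful functor $\mathcal A_\infty\to\mathcal A_{n+1}$ preserves finite limits and split square-zero extensions. So $F_u\to F_a\to F_c$ restricts to a fibre sequence of $E_\infty$-moduli problems with the same tangent objects. Proposition 7 for $m=\infty$ makes (9) a fibre sequence of Lie algebras. By definition it is
$$\mathrm{Lie}(B^{n-1}A^\times)\to\mathrm{Lie}(\mathrm{Aut}_A)\to\mathrm{Lie}(\mathrm{Aut}_{\mathfrak B^nA}).$$
This proves **(b)**.

Finally, apply Proposition 7 with $m=n+1$ to the fibre sequence $F_u\to F_a\to F_c$ of $E_{n+1}$-moduli problems. It makes $(TF_u\to TF_a\to TF_c)[-n-1]$ a fibre sequence of nonunital $E_{n+1}$-algebras. By (9), this sequence is $A[-1]\to T_A[-n]\to\mathrm{HH}^*_{E_n}(A)$. This proves **(c)**. ∎
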